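\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Short Proof of the Searchlight Asymptotics]
{A Short Proof of the Searchlight Asymptotics for Scattering by Boundary Inflection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A whispering gallery mode passing an inflection point of a boundary is described by a Schr\"odinger equation on a half-line with potential $-xt$. Smyshlyaev and Kamotski proved that for large positive times the solution turns into a ``searchlight'' beam around the limit ray. We give a short, elementary proof of their theorem in its full form. In the searchlight variables the domain expands, so the solution at one moment is an admissible test function at all later moments. One integration by parts then verifies Cauchy's criterion for the amplitude. The argument also gives an explicit error bound of order $t^{-1/2}$, from which the unitarity of the searchlight wave operator follows in a few lines.
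\end{abstract}

\maketitle

\section{Introduction}

A high-frequency wave can travel along a concave boundary as a whispering gallery mode, confined to a thin layer. If the curvature passes through a simple zero and the boundary becomes convex, the confinement is lost. The wave then leaves the boundary as a narrow beam, the ``searchlight'', which follows the tangent at the inflection point, the ``limit ray''. The inner problem for this transition was formulated by M.M.~Popov \cite{P79}. No closed-form solution is known; see \cite{HOS19,OOTHG} for work on related contour integrals, and \cite{SK} for a review.

The searchlight asymptotics was constructed formally by Babich and Smyshlyaev \cite{BS1}, and its main term was justified by Smyshlyaev and Kamotski \cite[Theorem~1]{SK}. Their proof, the only one known to us, has four stages:
\begin{enumerate}
\item a priori bounds for the amplitude;
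\item a compactness argument, which gives a limit along a sequence of times;
\item construction of exact solutions with prescribed limit amplitudes, by means of high-order asymptotic expansions, a Cook type argument and weighted estimates for all derivatives from \cite{BS2};
\item comparison with these solutions, which shows that the limit exists along all times.
\end{enumerate}

The purpose of this note is to replace the last three stages by a single inequality, \eqref{cauchy} below. It bounds the distance between the amplitudes at two different times, and is proved by one integration by parts. Convergence then follows from the completeness of $L^2$, and comes with a rate.

Section~\ref{sec2} contains the formulation, the background and the statement of Theorem~\ref{thm1}. In Section~\ref{sec3} we apply the error bound to the wave operator. Section~\ref{sec4} gives the complete proof of Theorem~\ref{thm1}, and is independent of Section~\ref{sec3}.

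\section{Formulation, background, and the main result}\label{sec2}

Put $\R^+=(0,+\infty)$ and $\Omega=\R^+\times\R$. Popov's problem consists of the equation and boundary condition
\begin{equation}\label{pop}
i\psi_t+\tfrac12\psi_{xx}+xt\,\psi=0\quad\text{in }\Omega,\qquad \psi(0,t)=0,
\end{equation}
together with the requirement that, as $t\to-\infty$,
\begin{equation}\label{incoming}
\Bigl\|\psi(\cdot,t)-D_j(-2t)^{1/6}e^{\frac{3i}{20}\nu_j(-2t)^{5/3}}
\mathrm{Ai}\bigl((-2t)^{1/3}x-\nu_j\bigr)\Bigr\|_{L^2(\R^+)}\to0 .
\end{equation}
Here $-\nu_j$ is a zero of the Airy function $\mathrm{Ai}$, and $D_j$ is a constant.

We call a solution $\psi$ of \eqref{pop} \emph{regular} if $\psi\in C^\infty(\overline\Omega)$ and
\begin{equation}\label{decay}
\sup_{A_1\leq t\leq A_2}\bigl|x^\alpha\partial_t^\beta\partial_x^\gamma\psi(x,t)\bigr|\to0
\quad\text{as }x\to+\infty
\end{equation}
for all integers $\alpha,\beta,\gamma\geq0$ and all real $A_1<A_2$. Popov \cite{P82} showed that \eqref{pop}--\eqref{incoming} has a unique solution, and Babich and Smyshlyaev \cite{BS2} showed that this solution is regular. As in \cite{SK}, the theorem below concerns an arbitrary regular solution. These two results serve only to say that it applies to \eqref{pop}--\eqref{incoming}.

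The limit ray is the curve $x=t^3/6$. To describe the field near it, Babich and Smyshlyaev \cite{BS1} introduced a transformation which we write, for $t>0$, as
\begin{equation}\label{transf}
\begin{gathered}
\psi(x,t)=t^{-1/2}e^{i\Phi}\,G(\eta,\tau),\\
\eta=\frac xt-\frac{t^2}{6},\qquad \tau=\frac1t,\qquad
\Phi=\frac{7}{120}t^5+\frac12\eta t^3+\frac12\eta^2t .
\end{gathered}
\end{equation}
Thus $t\to+\infty$ corresponds to $\tau\to+0$, and the half-line $x\geq0$ becomes
\[
\eta\geq b(\tau):=-\frac1{6\tau^2}.
\]
We extend $G$ by zero to $\eta<b(\tau)$.

\begin{theorem}\label{thm1}
Let $\psi$ be a regular solution of \eqref{pop}, for instance the solution of \eqref{pop}--\eqref{incoming}. There is a unique $G_0\in H^1(\R)$ with $\eta G_0\in L^2(\R)$ such that $\psi_0^+(x,t):=t^{-1/2}e^{i\Phi}G_0(\eta)$ satisfies
\begin{equation}\label{lim}
\|\psi(\cdot,t)-\psi_0^+(\cdot,t)\|_{L^2(\R^+)}\to0\quad\text{as }t\to+\infty .
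\end{equation}
As $\tau=1/t\to+0$,
\begin{equation}\label{weak}
\begin{aligned}
G(\cdot,\tau)&\rightharpoonup G_0&&\text{weakly in }H^1(\R),\\
\eta G(\cdot,\tau)&\rightharpoonup\eta G_0&&\text{weakly in }L^2(\R).
\end{aligned}
\end{equation}
In addition, for every $t>0$,
\begin{equation}\label{rate}
\|\psi(\cdot,t)-\psi_0^+(\cdot,t)\|_{L^2(\R^+)}\leq
\|G(\cdot,1/t)-G_0\|_{L^2(\R)}\leq K(t)\,t^{-1/2},
\end{equation}
where $K(t):=\|G_\eta(\cdot,1/t)\|_{L^2(\R)}$ is finite and non-increasing in $t$.
\end{theorem}

Everything up to and including \eqref{weak} is Theorem~1 of \cite{SK}. The bound \eqref{rate} is a by-product of the present proof.

\begin{remark}
The ingredients of the proof have the following origins. Parts (i) and (ii) of Lemma~\ref{lem1} below are a priori bounds from \cite[Lemma~1]{SK}, and the first goes back to Smyshlyaev \cite{S91}. We prove them again, with the same multipliers. What we add is part (iii), which adapts a classical device to the moving boundary: the equation is tested against the solution frozen at a fixed time. Tsutsumi and Yajima \cite{TY} used this device, after a pseudoconformal transformation, to prove scattering in $L^2$ for nonlinear Schr\"odinger equations in the whole space. The use of nested spaces of test functions is also standard for evolution equations in expanding domains, see e.g.\ \cite{GS,BPS}.
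\end{remark}

\section{A consequence of Theorem \ref{thm1}: the searchlight wave operator}\label{sec3}

In \cite{SK} the solutions with prescribed limit amplitude have a second use: they show that the amplitudes $G_0$ are dense in $L^2(\R)$. This too follows from \eqref{rate}. In this section only, we use the solvability of the Cauchy problem \cite[Theorem~2.1]{BS2}, see also \cite[Section~3]{SK}: \emph{for any $t_1>0$ and $\Psi\in C_0^\infty(\R^+)$ there is a regular solution of \eqref{pop} with $\psi(\cdot,t_1)=\Psi$.}

\begin{corollary}[cf.\ {\cite[Section 3]{SK}}]\label{cor1}
The map $\psi(\cdot,1)\mapsto G_0$, defined for regular solutions, extends to a unitary operator $\mathcal A:L^2(\R^+)\to L^2(\R)$.
\end{corollary}

\begin{proof}
The norm $\|\psi(\cdot,t)\|_{L^2(\R^+)}=\|G(\cdot,1/t)\|_{L^2(\R)}$ does not depend on $t>0$ (take $w=G$ in \eqref{test} below). By \eqref{rate}, the map is therefore a well-defined linear isometry. Its domain contains $C_0^\infty(\R^+)$, so it remains to show that its range is dense.

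Let $\varphi\in C_0^\infty(\R)$, and let $\tau$ be so small that $\operatorname{supp}\varphi\subset(b(\tau),+\infty)$. There is a regular solution with $G(\cdot,\tau)=\varphi$. By \eqref{rate} its amplitude satisfies $\|\varphi-G_0\|_{L^2(\R)}\leq\tau^{1/2}\|\varphi'\|_{L^2(\R)}$, and $\tau$ can be taken arbitrarily small.
\end{proof}

By density, \eqref{lim} holds with $G_0=\mathcal A\Psi$ for the $L^2$ solution with any data $\psi(\cdot,1)=\Psi\in L^2(\R^+)$. Thus $\mathcal A^{-1}$ acts as a wave operator: it assigns to each amplitude in $L^2(\R)$ the data of the unique solution with that searchlight.

\section{Proof of Theorem \ref{thm1}}\label{sec4}

We first check the equation for $G$. In the original variables the phase is $\Phi=x^2/(2t)+xt^2/3-t^5/90$, so that
\[
\Phi_t+\tfrac12\Phi_x^2=xt,\qquad \Phi_{xx}=\eta_x=t^{-1},\qquad \eta_t+\Phi_x\eta_x=0 .
\]
Substitution of \eqref{transf} therefore gives
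\[
i\psi_t+\tfrac12\psi_{xx}+xt\,\psi=t^{-5/2}e^{i\Phi}\bigl(-iG_\tau+\tfrac12G_{\eta\eta}\bigr),
\]
and \eqref{pop} becomes
\begin{equation}\label{free}
G_\tau=-\tfrac i2\,G_{\eta\eta}\quad\text{for }\eta>b(\tau),\qquad G(b(\tau),\tau)=0 .
\end{equation}
Note that $b'>0$, so the domain expands as $\tau$ decreases.

The function $G$ is smooth in $\{\eta\geq b(\tau),\ \tau>0\}$. By \eqref{decay}, it decays with all its derivatives faster than any power of $\eta$ as $\eta\to+\infty$, locally uniformly in $\tau>0$. This justifies the differentiations of integrals and the integrations by parts below. Write $G(\tau)=G(\cdot,\tau)$, and let $\|\cdot\|$ be the norm of $L^2(\R)$. Because of the boundary condition, the extension by zero $G(\tau)$ belongs to $H^1(\R)$.

If $w\in H^1(\R)$ vanishes for $\eta\leq b(\tau)$, then \eqref{free} and an integration by parts give
\begin{equation}\label{test}
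2\re\int_{b(\tau)}^\infty G_\tau\,\overline w\,d\eta
=\im\int_{b(\tau)}^\infty G_{\eta\eta}\,\overline w\,d\eta
=-\im\int_{b(\tau)}^\infty G_\eta\,\overline{w_\eta}\,d\eta .
\end{equation}

\begin{lemma}\label{lem1}
Let $M(\tau):=\|G_\eta(\tau)\|$. Then
\begin{enumerate}
\item[(i)] $M$ is non-decreasing on $(0,+\infty)$;
\item[(ii)] $\|\eta G(\tau)\|$ is bounded for $0<\tau\leq1$;
\item[(iii)] for all $0<\sigma<\rho$,
\begin{equation}\label{cauchy}
\|G(\sigma)-G(\rho)\|^2\leq(\rho-\sigma)\,M(\rho)^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g(\tau)=G_\eta(b(\tau)+0,\tau)$. Differentiating the boundary condition, we find $G_\tau=-b'g$ at $\eta=b(\tau)$. Leibniz's rule and an integration by parts yield
\begin{align*}
\frac{d}{d\tau}M^2&=-b'|g|^2+2\re\int_{b}^\infty G_{\tau\eta}\,\overline{G_\eta}\,d\eta\\
&=-b'|g|^2+2b'|g|^2-2\re\int_b^\infty G_\tau\,\overline{G_{\eta\eta}}\,d\eta .
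\end{align*}
The last integrand is purely imaginary by \eqref{free}. Hence $(M^2)'=b'|g|^2\geq0$.

(ii) By \eqref{test} with $w=\eta^2G$,
\[
\Bigl|\frac d{d\tau}\|\eta G\|^2\Bigr|
=\Bigl|2\im\int_b^\infty G_\eta\,\eta\overline G\,d\eta\Bigr|\leq2M(\tau)\,\|\eta G\| .
\]
By (i), the derivative of $(1+\|\eta G\|^2)^{1/2}$ is therefore at most $M(1)$ in modulus on $(0,1]$. So this function is bounded there.

(iii) Fix $\rho$, put $\varphi=G(\rho)$, and let $0<\tau\leq\rho$. Since $b(\tau)\leq b(\rho)$, the function $\varphi$ vanishes for $\eta\leq b(\tau)$. Hence so does $w=G(\tau)-\varphi$. It follows that no boundary term arises when $\|w\|^2=\int_{b(\tau)}^\infty|w|^2d\eta$ is differentiated in $\tau$, and that $w$ is admissible in \eqref{test}. Thus
\[
\frac d{d\tau}\|G(\tau)-\varphi\|^2
=-\im\int_{b}^\infty G_\eta\,\overline{(G_\eta-\varphi')}\,d\eta
=\im\int_b^\infty G_\eta\,\overline{\varphi'}\,d\eta .
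\]
The modulus of the right-hand side is at most $M(\tau)M(\rho)\leq M(\rho)^2$, by (i). Since $\|G(\tau)-\varphi\|$ vanishes at $\tau=\rho$, integration over $[\sigma,\rho]$ gives \eqref{cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By (i) and (iii), $\|G(\sigma)-G(\rho)\|\leq M(1)\rho^{1/2}$ for $0<\sigma<\rho\leq1$. By Cauchy's criterion, $G(\tau)$ converges in $L^2(\R)$ to some $G_0$ as $\tau\to+0$. Letting $\sigma\to+0$ in \eqref{cauchy}, and using $dx=t\,d\eta$, we obtain for $\tau=1/t$
\[
\|\psi(\cdot,t)-\psi_0^+(\cdot,t)\|_{L^2(\R^+)}
=\|G(\tau)-G_0\|_{L^2(b(\tau),\infty)}\leq\|G(\tau)-G_0\|\leq M(\tau)\,\tau^{1/2}.
\]
Here $M(\tau)=K(t)$, which is non-increasing in $t$ by (i). This proves \eqref{rate} and \eqref{lim}.

Since $G(\tau)\to G_0$ in $L^2(\R)$, we have $G_\eta(\tau)\to G_0'$ and $\eta G(\tau)\to\eta G_0$ as distributions. By (i) and (ii), both families are bounded in $L^2(\R)$ for $\tau\leq1$. As $C_0^\infty(\R)$ is dense in $L^2(\R)$, their limits belong to $L^2(\R)$ and both convergences hold weakly in $L^2(\R)$. This gives $G_0\in H^1(\R)$, $\eta G_0\in L^2(\R)$ and \eqref{weak}.

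Finally, if \eqref{lim} also holds with an amplitude $\widetilde G_0$, then the triangle inequality gives $\|G_0-\widetilde G_0\|_{L^2(b(\tau),\infty)}\to0$ as $\tau\to+0$. Since $b(\tau)\to-\infty$, we conclude that $\widetilde G_0=G_0$.
\end{proof}

\section{Concluding remarks}

Once the problem is in the form \eqref{free}, the shape of the boundary hardly matters. Lemma~\ref{lem1} holds for any smooth $b$ with $b'\geq0$, and the property $b(\tau)\to-\infty$ is needed in the proof of Theorem~\ref{thm1} only for uniqueness.

We do not claim that the exponent in \eqref{rate} is optimal. The formal expansion of \cite{BS1} suggests an error of order $t^{-1}$. Also, the construction in \cite[Lemma~3]{SK} yields the separate fact that the solution with an amplitude in $C_0^\infty(\R)$ is regular. That fact is not needed for Theorem~\ref{thm1} or Corollary~\ref{cor1}, and is not reproved here.

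\begin{thebibliography}{99}

\bibitem{BS1} V.M. Babich and V.P. Smyshlyaev, \emph{Scattering problem for the Schr\"odinger equation in the case of a potential linear in time and coordinate. I. Asymptotics in the shadow zone}, J. Soviet Math. \textbf{32} (1986), 103--112.

\bibitem{BS2} V.M. Babich and V.P. Smyshlyaev, \emph{Scattering problem for the Schr\"odinger equation in the case of a potential linear in time and coordinate. II. Correctness, smoothness, behavior of the solution at infinity}, Zap. Nauchn. Sem. LOMI \textbf{148} (1985), 13--29; English transl., J. Soviet Math. \textbf{38} (1987), 1562--1576.

\bibitem{BPS} M.L. Bernardi, G.A. Pozzi and G. Savar\'e, \emph{Variational equations of Schroedinger-type in non-cylindrical domains}, J. Differential Equations \textbf{171} (2001), 63--87.

\bibitem{GS} U. Gianazza and G. Savar\'e, \emph{Abstract evolution equations on variable domains: an approach by minimizing movements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{23} (1996), 149--178.

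\bibitem{HOS19} D.P. Hewett, J.R. Ockendon and V.P. Smyshlyaev, \emph{Contour integral solutions of the parabolic wave equation}, Wave Motion \textbf{84} (2019), 90--109; arXiv:1806.02294.

\bibitem{OOTHG} J.R. Ockendon, H. Ockendon, R.H. Tew, D.P. Hewett and A. Gibbs, \emph{A caustic terminating at an inflection point}, arXiv:2310.13406 (2023).

\bibitem{P79} M.M. Popov, \emph{The problem of whispering gallery waves in a neighborhood of a simple zero of the effective curvature of the boundary}, J. Soviet Math. \textbf{11} (1979), 791--797.

\bibitem{P82} M.M. Popov, \emph{Correctness of the problem of whispering gallery waves in a neighborhood of points of zero curvature of the boundary}, J. Soviet Math. \textbf{19} (1982), 1487--1493.

\bibitem{S91} V.P. Smyshlyaev, \emph{Concentration of solutions near the limiting ray in the neighbourhood of a boundary flex point}, Zap. Nauchn. Sem. LOMI \textbf{173} (1988), 155--158; English transl., J. Soviet Math. \textbf{55} (1991), 1757--1760.

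\bibitem{SK} V.P. Smyshlyaev and I.V. Kamotski, \emph{Searchlight asymptotics for high-frequency scattering by boundary inflection}, Algebra i Analiz \textbf{33} (2021), no.~2, 275--297; arXiv:2103.04734. (Statement numbers refer to the arXiv version.)

\bibitem{TY} Y. Tsutsumi and K. Yajima, \emph{The asymptotic behavior of nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{11} (1984), 186--188.

\end{thebibliography}

\end{document}
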